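\documentclass{article}
\usepackage{amsmath,bm}
\begin{document}
\title{Exact Doppler and Aberration Formulas for Polarized Waves in a Rotating Frame of Reference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine exactly the mean frequency and wave vector that noninertial observers assign to a plane electromagnetic or gravitational wave of definite helicity. The result holds for arbitrary motion, any wavelength and any duration of measurement. It replaces the eikonal formulas now in use, whose helicity terms turn out to be in error at first order in the speed of a rotating observer. We also find the linewidth, the electromagnetic modes and spectrum in a uniformly rotating frame, and the exact spin-rotation coupling for an arbitrary Maxwell field in curved spacetime.

\section{Introduction}

The frequency that a rotating receiver assigns to a circularly polarized wave depends on the helicity of the wave. This helicity-rotation coupling has been examined in many settings, recently in connection with gyroscopes and the aberration of starlight (see [1]-[8] and the references given there). Apart from a few symmetric configurations, however, the resulting corrections to the Doppler effect and aberration have been known only in the eikonal approximation. The aim of this paper is to find them exactly.

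Take inertial coordinates in Minkowski spacetime, with signature $+2$ and $c=1$, and a frame that rotates about the $z$-axis with constant frequency $\Omega$. A \emph{fundamental observer} is at rest in this frame, at cylindrical coordinates $(\rho,\varphi,z)$. It has velocity ${\bf v}=\bm\Omega\times{\bf r}$, speed $\beta=\Omega\rho<1$, inertial azimuth $\phi=\Omega t+\varphi$ and tetrad
\begin{equation}
\begin{aligned}
e_{(0)}&=\gamma(1,-\beta\sin\phi,\beta\cos\phi,0), & e_{(1)}&=(0,\cos\phi,\sin\phi,0),\\
e_{(2)}&=\gamma(\beta,-\sin\phi,\cos\phi,0), & e_{(3)}&=(0,0,0,1),
\end{aligned}\tag{1}
\end{equation}
where $\gamma=(1-\beta^2)^{-1/2}$. A plane wave with $k^\mu=(\omega,{\bf k})$ and $\hat{\bf k}=(\sin\theta,0,\cos\theta)$ is incident on these observers. Its helicity is $h=\sigma s$, where $\sigma=\pm1$, and $s=1$ for electromagnetic and $s=2$ for gravitational radiation. We put ${\bf H}=h\hat{\bf k}$. In the ray limit an observer with velocity ${\bf v}$ finds
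\begin{equation}
\omega_D=\gamma(\omega-{\bf v}\cdot{\bf k}),\qquad
{\bf k}_D={\bf k}+\frac{\gamma-1}{v^2}({\bf v}\cdot{\bf k}){\bf v}-\gamma\omega{\bf v}.\tag{2}
\end{equation}

Hauck and Mashhoon [1] Fourier analyzed the electromagnetic field measured on the axis of rotation. They found the mean frequency $\omega-{\bf H}\cdot\bm\Omega$ and, to lowest order, the mean wave vector ${\bf k}$. Following [2], they passed to the other fundamental observers by applying a Lorentz boost to this pair. For $\omega\gg\Omega$ this gives
\begin{equation}
\omega'\approx\omega_D-\gamma\,{\bf H}\cdot\bm\Omega,\qquad
{\bf k}'\approx{\bf k}_D+\gamma\,({\bf H}\cdot\bm\Omega)\,{\bf v},\tag{3}
\end{equation}
which are equations (33) and (34) of [1]. These relations have been applied to Doppler tracking [3] and carried over to gravitational waves [4,6], and they are still the formulas in use [5,6].

The boost in this argument is an assumption, and we show that it fails. With the definition of measurement adopted in [1], the exact formulas are
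\begin{equation}
\omega'=\omega_D-\gamma\,\frac{{\bf H}\cdot\bm\Omega}{1-\hat{\bf k}\cdot{\bf v}},\qquad
{\bf k}'={\bf k}_D+\Big(\gamma+\frac1{\gamma+1}\Big)\frac{{\bf H}\cdot\bm\Omega}{1-\hat{\bf k}\cdot{\bf v}}\,{\bf v}.\tag{4}
\end{equation}
They hold for all $\omega/\Omega$ and all $\beta<1$, in the sense that the spectral mean of any record is the intensity-weighted average of (4) over that record. In the second formula the observers use the boosted Cartesian axes of the rotating frame. Equations (4) differ from (3) at order $\beta\Omega$, however large $\omega$ may be. They are a special case of a law valid for arbitrary observers, equation (12) below, which is our main result.

Several ingredients come from elsewhere. The connection between spectral moments and the instantaneous frequency of a multicomponent signal is standard [9,10]. The helicity term in (12) is a geometric phase of the Berry or Wigner type [11,12], and a spin-vorticity energy of similar form occurs in the semiclassical kinetic theory of photons [13]. Signals received along noninertial worldlines have recently been studied with Frenet-Serret frames, and a spin-induced phase has been found for Dirac fields on stationary worldlines [14]. To our knowledge, neither (4) nor the exact statement about measured spectra has been given before.

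In Section 2 we derive the general law, the linewidth and the response of a single antenna. In Section 3 we solve the radial equations of the rotating frame, left unsolved in the generic case in [1], and obtain the full spectrum; this gives an independent check of the Doppler formula. Section 4 treats arbitrary Maxwell fields in the presence of gravity, and Section 5 contains a discussion.

\section{Measurements of noninertial observers}

Consider any family of observers with smooth right-handed orthonormal tetrads $e_{(\alpha)}$, and a curve $x^\mu(\ell)$ in the region they occupy. A dot denotes the derivative along the curve. By orthonormality,
\begin{equation}
\dot e_{(0)}=g_i\,e_{(i)},\qquad \dot e_{(i)}=g_i\,e_{(0)}+\epsilon_{ijk}w_k\,e_{(j)}.\tag{5}
\end{equation}
The three-vectors ${\bf g}$ and ${\bf w}$ are linear in the tangent $\dot x^\mu$. We write ${\bf w}_{(\alpha)}$ for ${\bf w}$ when the tangent is $e_{(\alpha)}$. On a worldline parametrized by proper time, ${\bf g}$ is the observer's acceleration and ${\bf w}={\bf w}_{(0)}$ is the angular velocity of its triad relative to gyroscopes.

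As in [1], the complex field $F_{\mu\nu}$ is measured pointwise by projection on the tetrad: $E_i=F_{(i)(0)}$ and $B_i=\frac12\epsilon_{ijk}F_{(j)(k)}$. Equation (5) gives
\begin{equation}
\dot{\bf E}={\bf E}_\nabla-{\bf w}\times{\bf E}+{\bf g}\times{\bf B},\qquad
\dot{\bf B}={\bf B}_\nabla-{\bf w}\times{\bf B}-{\bf g}\times{\bf E},\tag{6}
\end{equation}
where ${\bf E}_\nabla$ and ${\bf B}_\nabla$ are the corresponding projections of $\dot x^\rho\nabla_\rho F_{\mu\nu}$.

Let $\Psi(\ell)$ be the list of recorded components, and let $W(\ell)$ be a real, continuously differentiable window of compact support. The spectrum is the distribution in $q$ proportional to $|\int W\Psi e^{-iq\ell}d\ell|^2$, summed over components. This is the prescription of [1] with the extent of the measurement made explicit. By Parseval's theorem, the first two moments are
\begin{equation}
\overline q=\frac{\int W^2\,{\rm Im}(\Psi^*\cdot\dot\Psi)\,d\ell}{\int W^2|\Psi|^2d\ell},\qquad
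\overline{q^2}=\frac{\int|d(W\Psi)/d\ell|^2d\ell}{\int W^2|\Psi|^2d\ell}.\tag{7}
\end{equation}
Denoting by $\langle\;\rangle$ the average along the curve with weight $W^2|\Psi|^2$, we have
\begin{equation}
\overline q=\langle K\rangle,\qquad K=\frac{{\rm Im}(\Psi^*\cdot\dot\Psi)}{|\Psi|^2}.\tag{8}
\end{equation}
Since $W$ is arbitrary, $K$ is the only continuous function with this property. It is also the limit of the measured mean as the window shrinks to a point. The local frequency is therefore $\omega'=-K$ for the tangent $e_{(0)}$, and the local wave vector has components $k'_j=K$ for the tangents $e_{(j)}$. Only data on a single curve are involved, so no global synchronization is needed.

Now let $F_{\mu\nu}=f_{\mu\nu}e^{ik\cdot x}$ be a plane wave of helicity $\sigma$, and take $\Psi={\bf E}$. Let $(\omega_D,{\bf k}_D)$ be the tetrad components of $k^\mu$, and let ${\bf n}={\bf k}_D/\omega_D$ be the aberrated direction. In every tetrad,
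\[
{\bf n}\cdot{\bf E}=0,\qquad {\bf B}={\bf n}\times{\bf E}=-i\sigma{\bf E},\qquad |{\bf E}|\propto\omega_D .
\]
Note that ${\bf E}={\rm Re}\,{\bf E}+i\sigma\,{\rm Re}\,{\bf B}$, so the complex record is available pointwise from the real fields. Equation (6) becomes
\begin{equation}
\dot{\bf E}=i(k\cdot\dot x){\bf E}-\bm\zeta\times{\bf E},\qquad \bm\zeta={\bf w}+i\sigma{\bf g}.\tag{9}
\end{equation}
The part of $\bm\zeta$ along ${\bf n}$ contributes $i\sigma({\bf n}\cdot\bm\zeta){\bf E}$ to $\dot{\bf E}$. The transverse part contributes a multiple of ${\bf n}$, which is fixed by differentiating ${\bf n}\cdot{\bf E}=0$. Thus
\begin{equation}
\dot{\bf E}=\big[i(k\cdot\dot x+\sigma\,{\bf n}\cdot{\bf w})-{\bf n}\cdot{\bf g}\big]{\bf E}-(\dot{\bf n}\cdot{\bf E})\,{\bf n}.\tag{10}
\end{equation}
The last term is orthogonal to ${\bf E}$. Its squared norm is $\frac12|\dot{\bf n}|^2|{\bf E}|^2$, because $\dot{\bf n}$ is real and transverse and ${\bf E}$ is circularly polarized.

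A linear gravitational wave of helicity $2\sigma$ has curvature proportional to $f_{\mu\nu}f_{\kappa\lambda}e^{ik\cdot x}$. Its record is the tidal matrix $\Psi_{ij}=R_{(i)(0)(j)(0)}\propto E_iE_je^{-ik\cdot x}$. Applying (10) to each factor, we find for both kinds of wave
\begin{equation}
\dot\Psi=\big[i(k\cdot\dot x+h\,{\bf n}\cdot{\bf w})-s\,{\bf n}\cdot{\bf g}\big]\Psi+\Psi_\perp,\tag{11}
\end{equation}
with $\Psi^*\cdot\Psi_\perp=0$ and $|\Psi_\perp|^2=\frac s2|\dot{\bf n}|^2|\Psi|^2$. Hence $K=k\cdot\dot x+h\,{\bf n}\cdot{\bf w}$, that is,
\begin{equation}
\boxed{\;\omega'=\omega_D-h\,{\bf n}\cdot{\bf w}_{(0)},\qquad k'_j=k_{Dj}+h\,{\bf n}\cdot{\bf w}_{(j)}.\;}\tag{12}
\end{equation}
No approximation has been made. The weight $W^2|\Psi|^2\propto W^2\omega_D^{2s}$ is the same for the two helicities. Their mean frequencies therefore differ by exactly $2s\langle{\bf n}\cdot{\bf w}_{(0)}\rangle$, whatever the value of $\omega$.

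Let us express (12) in terms of inertial quantities. Suppose that the tetrad is obtained by a pure boost, with velocity ${\bf v}(t)$, from axes that turn with angular velocity $\bm\Omega(t)$ in the inertial frame. Boosted inertial axes rotate relative to gyroscopes at minus the Thomas precession rate [15], so that
\begin{equation}
{\bf w}_{(0)}=\gamma\Big(\bm\Omega+\frac{\gamma^2}{\gamma+1}\,{\bf v}\times\frac{d{\bf v}}{dt}\Big).\tag{13}
\end{equation}
Equations (2), (12) and (13) give the Doppler formula for arbitrary motion. To first order in ${\bf v}$, with $d{\bf v}/dt$ held fixed,
\begin{equation}
\omega'=\omega_D-{\bf H}\cdot\bm\Omega+h\,\bm\Omega\cdot\big[{\bf v}-(\hat{\bf k}\cdot{\bf v})\hat{\bf k}\big]-\tfrac12{\bf H}\cdot\Big({\bf v}\times\frac{d{\bf v}}{dt}\Big)+\dots\tag{14}
\end{equation}
The last two terms are absent from the tracking formula of [3].

We now specialize to the fundamental observers. Differentiation of (1) gives ${\bf w}=(0,0,\gamma\dot\phi)$ along any curve. With
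\[
D=1-\hat{\bf k}\cdot{\bf v}=1+\beta\sin\theta\sin\phi,
\]
we have $\omega_D=\gamma\omega D$ and $n_3=\cos\theta/(\gamma D)$. Therefore
\begin{equation}
K=k\cdot\dot x+\frac{h\cos\theta}{D}\,\dot\phi.\tag{15}
\end{equation}
On a worldline $\dot\phi=\gamma\Omega$, and the first formula in (4) follows. For $s=1$ one can verify (15) directly from the field amplitudes listed in equation (24) of [1]: their squared norm is $2\gamma^2D^2$, and the imaginary part of their Hermitian product with their $\phi$-derivative is $2\sigma\gamma^2D\cos\theta$.

The helicity shift is thus modulated along the orbit. Its greatest magnitude is $s\gamma^2\Omega$, attained for $\sin\theta=\beta$ and $\sin\phi=-1$, whereas (3) allows at most $s\gamma\Omega$. The heuristic rule $\omega'=\gamma[\omega-\bm\Omega\cdot({\bf r}\times{\bf k}+{\bf H})]$ of [1] becomes exact if ${\bf H}$ is replaced by $h(\hat{\bf k}-{\bf v})/D$. This is the spatial part of the spin tensor of a massless particle defined relative to the moving observer [16].

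The wave vector depends on how neighboring observers orient their axes. The triad (1) is singular at $\rho=0$. Turning each triad back through its fixed angle $\varphi$ yields the boosted Cartesian axes of the rotating frame, which are smooth. This leaves $\omega'$ unchanged and gives ${\bf w}=(0,0,\gamma\dot\phi-\dot\varphi)$, which vanishes for radial and axial tangents. For the unit tangent along ${\bf v}$ we have $\dot\phi=\gamma/\rho$ and $\dot\varphi=1/(\gamma\rho)$, so that
\begin{equation}
h\,{\bf n}\cdot{\bf w}=\frac{h\cos\theta}{D}\,\frac{\gamma^3-1}{\gamma^2\rho}
=\frac{{\bf H}\cdot\bm\Omega}{D}\Big(\gamma+\frac1{\gamma+1}\Big)\beta.\tag{16}
\end{equation}
This proves the second formula in (4). On the axis ${\bf k}'={\bf k}$ exactly. Near the axis the helicity term is $\frac32({\bf H}\cdot\bm\Omega){\bf v}$, rather than the $({\bf H}\cdot\bm\Omega){\bf v}$ of (3).

No other smooth choice of triads fixed in the rotating frame restores (3) for all directions of incidence, even to first order in the distance from a point $O$ of the axis. Such a choice differs from ours by a rotation vector $\bm\chi(x',y',z')$, which we may take to vanish at $O$, since a constant rotation has no effect. At $O$ the helicity term in $k'_j$ is then ${\bf H}\cdot\partial_j\bm\chi$. By (3) it must vanish for every $\hat{\bf k}$, so $\bm\chi$ is of second order in the distance from $O$. To first order, the reorientation thus adds only the gradient of ${\bf H}\cdot\bm\chi$ to ${\bf k}'$. But the discrepancy $\frac12({\bf H}\cdot\bm\Omega){\bf v}$ has curl $({\bf H}\cdot\bm\Omega)\bm\Omega$, and so is not a gradient when $\cos\theta\neq0$.

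On the other hand, the neighbors of any one observer can always be oriented so that ${\bf w}_{(j)}=0$ at that observer. An instrument whose parts have parallel axes in this sense finds ${\bf k}'={\bf k}_D$ exactly. The Poynting vector, too, is along ${\bf n}$ for either helicity. Helicity aberration [2,6] is therefore a property of phase comparisons between differently oriented receivers.

Let us next consider the width of the line measured on a worldline. With $\mathcal A=W|\Psi|$, equations (7) and (11) give the variance
\begin{equation}
(\Delta\omega')^2=\big\langle(\omega'-\langle\omega'\rangle)^2\big\rangle+\frac{\int\dot{\mathcal A}^2d\ell}{\int\mathcal A^2d\ell}+\frac s2\big\langle|\dot{\bf n}|^2\big\rangle.\tag{17}
\end{equation}
Pointwise, $\dot{\mathcal A}^2+(\omega'-\langle\omega'\rangle)^2\mathcal A^2\geq\pm(\omega'-\langle\omega'\rangle)\,d\mathcal A^2/d\ell$. Integrating by parts, we obtain for every window
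\begin{equation}
(\Delta\omega')^2\geq|\langle\dot\omega'\rangle|+\frac s2\big\langle|\dot{\bf n}|^2\big\rangle.\tag{18}
\end{equation}
On the axis of rotation the right side is $\frac s2\Omega^2\sin^2\theta$, and equality is approached for long windows. For $s=1$ this is the variance of the three-line spectrum of [1].

Equation (11) also settles when a plane wave stands still for an observer, a possibility that motivates nonlocal electrodynamics [17]. The record is constant if and only if $\dot{\bf n}=0$, ${\bf n}\cdot{\bf g}=0$ and $h\,{\bf n}\cdot{\bf w}=\omega_D$. For a fundamental observer $k_{D1}=\omega\sin\theta\cos\phi$ must then be constant, so this happens only for axial incidence.

Finally, a practical receiver may record a single channel $V={\bf d}^*\cdot{\bf E}$. Let ${\bf d}$ be fixed in the triad and circularly polarized about a unit vector ${\bf p}\neq-{\bf n}$, with ${\bf p}\times{\bf d}=-i\sigma{\bf d}$. In axes where ${\bf p}=(0,0,1)$ and ${\bf n}=(\sin\eta,0,\cos\eta)$, we have ${\bf d}\propto(1,i\sigma,0)$ and ${\bf E}\propto(\cos\eta,i\sigma,-\sin\eta)$. It follows that
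\[
{\bf E}\times{\bf d}^*=V\,\frac{{\bf n}\times{\bf p}-i\sigma({\bf n}+{\bf p})}{1+{\bf n}\cdot{\bf p}}.
\]
By (9), $\dot V=-i\omega_DV-\bm\zeta\cdot({\bf E}\times{\bf d}^*)$. The local frequency of the channel is therefore
\begin{equation}
\omega'_V=\omega_D-\sigma\,\frac{{\bf w}\cdot({\bf n}+{\bf p})-{\bf g}\cdot({\bf n}\times{\bf p})}{1+{\bf n}\cdot{\bf p}}.\tag{19}
\end{equation}
This is a fully relativistic form of the receiver phase wind-up of satellite navigation [18]. It agrees with (12) when ${\bf p}={\bf n}$. Otherwise it contains a coupling of helicity to the acceleration of the antenna.

\section{Wave propagation and spectrum}

In the optical-medium description of the rotating frame, a mode of helicity $\sigma$ has a Kramers vector ${\bf E}'+i\sigma{\bf H}'={\bf f}(\beta)\exp[i\Omega(bz-at)+im\varphi]$, where $m$ is an integer and $a\neq0$. Maxwell's equations reduce to equations (50) of [1],
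\begin{equation}
\begin{aligned}
\sigma a\gamma^2f_\rho+ibf_\varphi-i(m/\beta-a\beta\gamma^2)f_z&=0,\\
ibf_\rho-\sigma af_\varphi-f_z'&=0,\\
i(m/\beta-a\beta\gamma^2)f_\rho-(\beta f_\varphi)'/\beta+\sigma a\gamma^2f_z&=0.
\end{aligned}\tag{20}
\end{equation}
Here a prime on a radial function denotes $d/d\beta$. The system was solved in [1] for special values of the parameters, and no expression in standard functions was found for the generic case. Such an expression follows from the familiar device of passing to the cylindrical waves of the inertial frame [19]. Put
\begin{equation}
f_\rho=u_\rho-i\sigma\beta u_z,\qquad f_\varphi=u_\varphi,\qquad f_z=u_z+i\sigma\beta u_\rho,\tag{21}
\end{equation}
which is invertible for $\beta<1$. With $\alpha=a+m$, define
\begin{equation}
\begin{aligned}
R_1&=\sigma\alpha u_\rho+ibu_\varphi-imu_z/\beta,\\
R_2&=ibu_\rho-\sigma\alpha u_\varphi-u_z',\\
R_3&=imu_\rho/\beta-(\beta u_\varphi)'/\beta+\sigma\alpha u_z,\\
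R_0&=(\beta u_\rho)'/\beta+imu_\varphi/\beta+ibu_z .
\end{aligned}\tag{22}
\end{equation}
The left sides of (20) are then $R_1$, $R_2-i\sigma\beta R_0$ and $R_3$. Moreover, one has identically
\[
(\beta R_1)'/\beta-imR_2/\beta+ibR_3=\sigma\alpha R_0 .
\]
Thus (20) implies $aR_0=0$, and it is equivalent to the vanishing of all four expressions (22). These are the inertial Maxwell equations for a field ${\bf u}$ of frequency $\alpha\Omega$.

Assume $\kappa^2=\alpha^2-b^2\neq0$ and write $u_z=\kappa^2Z$. Then $R_1=R_2=0$ gives
\[
u_\rho=i(bZ'+\sigma\alpha mZ/\beta),\qquad u_\varphi=-(bmZ/\beta+\sigma\alpha Z').
\]
The remaining expressions $R_3$ and $R_0$ become $\sigma\alpha$ and $ib$ times
\[
Z''+Z'/\beta+(\kappa^2-m^2/\beta^2)Z .
\]
Hence $Z$ is a cylinder function of order $m$ and argument $\kappa\beta$, and the general solution of (20) is
\begin{equation}
\begin{aligned}
f_\rho&=i\big[bZ'+\sigma(\alpha m/\beta-\kappa^2\beta)Z\big],\\
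f_\varphi&=-\big[bmZ/\beta+\sigma\alpha Z'\big],\\
f_z&=(a^2+ma-b^2)Z-\sigma b\beta Z'.
\end{aligned}\tag{23}
\end{equation}
Regularity on the axis selects $Z=J_m(\kappa\beta)$. The function $f_z$ solves equation (51) of [1], and no solution is singular at $\beta=1$ or at a positive root of $\beta^2=1-a^2/b^2$. We note that the reduced form (57) of that equation, as printed in the preprint of [1], lacks the terms $\xi\psi'_\pm+\frac12|m|\psi_\pm$ on its left side.

We can now find the whole spectrum of a plane electromagnetic wave with $0<\theta<\pi$. Normalize its inertial field so that $E_z=\sin\theta\,e^{ik\cdot x}$, and let
\[
\beta_0=\beta\sin\theta,\qquad X=\omega\rho\sin\theta=\beta_0\,\omega/\Omega .
\]
The expansion $e^{iX\cos\phi}=\sum i^mJ_m(X)e^{im\phi}$ resolves the wave into the modes (23), with $\alpha=\omega/\Omega$, $b=\alpha\cos\theta$ and $Z=i^m\kappa^{-2}\sin\theta\,J_m(\kappa\beta)$. A term with $a=0$ is included, since it too satisfies the inertial equations. The $m$th mode has the proper frequency $\gamma(\omega-m\Omega)$, as is well known [1,5].

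Boosting ${\bf u}$ to the tetrad (1) gives the measured amplitude
\[
(\gamma f_\rho,f_\varphi,\gamma f_z)=i^m(i\gamma A_m,-B_m,\gamma C_m),
\]
where
\begin{equation}
\begin{aligned}
A_m&=\cos\theta\,J_m'+\sigma(m/X-\beta_0)J_m,\\
B_m&=\sigma J_m'+(m/X)\cos\theta\,J_m,\\
C_m&=(\sin\theta-\beta m/X)J_m-\sigma\beta\cos\theta\,J_m' .
\end{aligned}\tag{24}
\end{equation}
Here $J_m=J_m(X)$ and $J_m'=dJ_m/dX$. The total intensity is the orbital average of $2\gamma^2D^2$, namely $\gamma^2(2+\beta_0^2)$. The fraction of it carried by the $m$th line is therefore
\begin{equation}
P_m=\frac{A_m^2+(1-\beta^2)B_m^2+C_m^2}{2+\beta_0^2}.\tag{25}
\end{equation}
As $\rho\to0$ only $P_{\pm1}=\frac14(1\pm\sigma\cos\theta)^2$ and $P_0=\frac12\sin^2\theta$ survive, in agreement with [1].

The mean of this spectrum can be computed in two ways. First, averaging (4) over an orbit with weight $D^{2s}$ gives, for either spin,
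\begin{equation}
\langle\omega'\rangle=\gamma\,\frac{\omega I_{2s+1}-({\bf H}\cdot\bm\Omega)\,I_{2s-1}}{I_{2s}}.\tag{26}
\end{equation}
Here $I_n$ is the orbital average of $D^n$:
\begin{gather*}
I_1=1,\qquad I_2=1+\tfrac12\beta_0^2,\qquad I_3=1+\tfrac32\beta_0^2,\\
I_4=1+3\beta_0^2+\tfrac38\beta_0^4,\qquad I_5=1+5\beta_0^2+\tfrac{15}8\beta_0^4 .
\end{gather*}
Second, we may sum the lines. Parseval's theorem for $e^{iX\cos\phi}$ gives $\sum m^2J_m^2=X^2/2$, whence $\sum m^2J_mJ_m'=X/2$, and sums odd in $m$ vanish. It follows that
\begin{gather*}
\sum mA_m^2=\sigma\cos\theta-\beta_0X,\qquad \sum mB_m^2=\sigma\cos\theta,\\
\sum mC_m^2=\sigma\beta^2\cos\theta-\beta_0X .
\end{gather*}
Therefore
\begin{equation}
\sum_m\gamma(\omega-m\Omega)P_m=\gamma\,\frac{(2+3\beta_0^2)\,\omega-2\,{\bf H}\cdot\bm\Omega}{2+\beta_0^2},\tag{27}
\end{equation}
which is (26) for $s=1$. Formula (3) would give $-\gamma\,{\bf H}\cdot\bm\Omega$ for the helicity term under any weighting, and so it disagrees with the exact spectrum.

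\section{Spin-rotation coupling in a gravitational field}

Equations (5)-(8) rely neither on the flatness of spacetime nor on the form of the wave. Consider, then, any complex Maxwell field in any spacetime, and let an observer record all six components, $\Psi=({\bf E},{\bf B})$. Where $\Psi\neq0$, define
\begin{equation}
\omega_0=-\frac{{\rm Im}({\bf E}^*\cdot{\bf E}_\nabla+{\bf B}^*\cdot{\bf B}_\nabla)}{|{\bf E}|^2+|{\bf B}|^2},\qquad
{\bf S}=\frac{{\rm Im}({\bf E}^*\times{\bf E}+{\bf B}^*\times{\bf B})}{|{\bf E}|^2+|{\bf B}|^2}.\tag{28}
\end{equation}
By (6), $\omega_0$ is the local frequency found by the momentarily comoving observer that falls freely and does not rotate. The vector ${\bf S}$ is the normalized spin density familiar in optics [20], and $|{\bf S}|\leq1$. Equation (6) implies
\begin{equation}
\begin{aligned}
{\rm Im}\,{\bf E}^*\cdot(\dot{\bf E}-{\bf E}_\nabla)&={\bf w}\cdot{\rm Im}({\bf E}^*\times{\bf E})-{\bf g}\cdot{\rm Im}({\bf E}^*\times{\bf B}),\\
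{\rm Im}\,{\bf B}^*\cdot(\dot{\bf B}-{\bf B}_\nabla)&={\bf w}\cdot{\rm Im}({\bf B}^*\times{\bf B})+{\bf g}\cdot{\rm Im}({\bf E}^*\times{\bf B}).
\end{aligned}\tag{29}
\end{equation}
The acceleration terms cancel in the sum, and (8) yields
\begin{equation}
\omega'=\omega_0-{\bf S}\cdot{\bf w}_{(0)}.\tag{30}
\end{equation}
All effects of curvature on the propagation are contained in $\omega_0$ and ${\bf S}$. Once these are given, the coupling is exactly linear in the rotation and independent of the acceleration, at any wavelength, and $|\omega'-\omega_0|\leq|{\bf w}_{(0)}|$. For a plane wave of arbitrary polarization in flat spacetime, $\omega_0=\omega_D$ and ${\bf S}$ is ${\bf n}$ times the signed degree of circular polarization. Thus (30) contains the electromagnetic case of the Doppler law (12).

For a laboratory on a slowly rotating body, ${\bf w}_{(0)}\approx\bm\Omega-\bm\Omega_P$ if the geodetic and Thomas precessions are ignored, where $\bm\Omega_P$ is the gravitomagnetic precession frequency. The coupling in (30), multiplied by $\hbar$, then reduces to the approximate spin-rotation-gravity Hamiltonian (59) of [1]. For photons, the exact coupling is obtained by using the local spin density and the full rotation rate of the laboratory relative to gyroscopes.

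The cancellation in (29) requires equal weights for the two fields. A purely electric detector finds the additional shift
\begin{equation}
\delta\omega'=\frac{{\bf g}\cdot{\rm Im}({\bf E}^*\times{\bf B})}{|{\bf E}|^2},\tag{31}
\end{equation}
which couples its acceleration to the reactive Poynting vector. This term vanishes for a traveling plane wave, where ${\bf E}^*\times{\bf B}=|{\bf E}|^2{\bf n}$ is real, but not in general for a standing wave.

\section{Discussion}

We have shown that helicity-rotation coupling obeys an exact local law. The helicity couples to the rotation of the observer's axes relative to gyroscopes, projected on the direction of propagation that the observer actually sees. Short and long measurements, which had been treated as separate regimes, are weighted averages of the same quantity. For uniformly rotating observers, (4) should be used in place of (3).

The corrections are small in present applications. For a spacecraft with $\Omega/2\pi=0.1$ Hz and $\beta=10^{-4}$, the first new term in (14) is at most $10^{-5}$ Hz. They become comparable to the helicity shift itself at relativistic speeds. Throughout, the field has been assumed to be measured pointwise, as in the standard theory; the nonlocal theory of [17] changes the measured amplitudes and would need a separate analysis.

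\bigskip
\noindent{References}
\begin{description}
\item{[1]} J.C. Hauck and B. Mashhoon, Ann. Phys. (Leipzig) 12 (2003) 275; equation numbers refer to arXiv:gr-qc/0304069
\item{[2]} B. Mashhoon, Phys. Lett. A 139 (1989) 103
\item{[3]} B. Mashhoon, Phys. Lett. A 306 (2002) 66
\item{[4]} J. Ramos and B. Mashhoon, Phys. Rev. D 73 (2006) 084003
\item{[5]} B. Mashhoon, arXiv:2403.17151 (2024)
\item{[6]} B. Mashhoon, arXiv:2602.05482 (2026)
\item{[7]} M.A. Fedderke et al., arXiv:2406.16178 (2024)
\item{[8]} B. Mashhoon and Y.N. Obukhov, arXiv:2408.07799 (2024)
\item{[9]} L. Cohen, Time-Frequency Analysis (Prentice Hall, Englewood Cliffs, 1995)
\item{[10]} J.M. Lilly and S.C. Olhede, IEEE Trans. Signal Process. 58 (2010) 591
\item{[11]} M.V. Berry, Proc. R. Soc. Lond. A 392 (1984) 45
\item{[12]} N.H. Lindner, A. Peres and D.R. Terno, J. Phys. A 36 (2003) L449
\item{[13]} K. Mameda, N. Yamamoto and D.-L. Yang, arXiv:2203.08449 (2022)
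\item{[14]} B.M. Barclay and A. Mahalov, arXiv:2603.24870 and arXiv:2606.14952 (2026)
\item{[15]} J.D. Jackson, Classical Electrodynamics, 3rd ed. (Wiley, New York, 1999), Sec. 11.8
\item{[16]} J.-Y. Chen, D.T. Son and M.A. Stephanov, Phys. Rev. Lett. 115 (2015) 021601
\item{[17]} B. Mashhoon, Phys. Rev. A 47 (1993) 4498
\item{[18]} J.T. Wu, S.C. Wu, G.A. Hajj, W.I. Bertiger and S.M. Lichten, Manuscripta Geodaetica 18 (1993) 91
\item{[19]} J.A. Stratton, Electromagnetic Theory (McGraw-Hill, New York, 1941), Ch. VI
\item{[20]} M.V. Berry, J. Opt. A 11 (2009) 094001
\end{description}
\end{document}
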